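\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{corollary}[prop]{Corollary}
\newtheorem{definition}[prop]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cQ}{\mathcal Q}

\begin{document}
\title{Universal decay of small clusters in Smoluchowski's coagulation
equation with reduced-mass kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Van Dongen and Ernst predicted in 1985 that, if collisions between clusters
of comparable size dominate, the concentration of clusters of size $k$ in
Smoluchowski's coagulation equation decays like $b_k/t$, with constants
$b_k$ that do not depend on the initial concentrations. We prove this for
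the non-solvable kernels $K(i,j)=(ij/(i+j))^\lambda$, for every
$\lambda\in(0,1]$ and all data of finite mass that contain monomers.
Without monomers the limit is carried by the multiples of the smallest
size present. For $\lambda<1$ we show that $b_k\sim Bk^{-1-\lambda}$ with an
explicit $B$. For a class of data including the monodisperse ones, the
asymptotics hold uniformly for all sizes that are small compared with the
typical one.
\end{abstract}

\section{Introduction}\label{S.intro}

In Smoluchowski's model of irreversible aggregation, the concentration
$c_k(t)$ of clusters made of $k\in\N=\{1,2,\dots\}$ monomers evolves
according to
\begin{equation}\label{smol}
\dot c_k=\frac12\sum_{i+j=k}K(i,j)c_ic_j-c_k\sum_{j\ge1}K(k,j)c_j\,.
\end{equation}
The kernel $K$ is usually homogeneous of some degree $\lambda$ and behaves
like $i^\mu j^{\lambda-\mu}$ for $i\ll j$. It is said to be of class~I if
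$\mu>0$ \cite{vDE85a,Ley03}. We consider the range $\lambda\le1$, in which
mass is conserved.

For kernels of class I, van Dongen and Ernst \cite{vDE85b} argued on formal
grounds that
\begin{equation}\label{conj1}
c_k(t)\sim \frac{b_k}{t}\qquad\mbox{as }t\to\infty\,,
\end{equation}
where $b_k/t$ is an exact solution of \eqref{smol} which is independent of
the initial data. If $\lambda<1$, one expects in addition that
\begin{equation}\label{conj2}
b_k\sim B\,k^{-1-\lambda}\qquad\mbox{as }k\to\infty\,,
\end{equation}
and that this power law describes all sizes $1\ll k\ll s(t)$, where
$s(t)=t^{1/(1-\lambda)}$ is the typical size \cite{vDE85a,vDE85b}. These
predictions do not follow from weak convergence to a self-similar profile,
since the clusters concerned carry a vanishing fraction of the mass; see
the discussion in \cite{Ley03}. Note also that, by \eqref{conj2}, the
expected limit has infinite mass.

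Rigorous results on the large-time behaviour are available for the solvable
kernels \cite{MP04} and for small perturbations of the constant one
\cite{CT21}, which do not fall into the regime above. They are also
available for the diagonal kernel \cite{LNV18}, a degenerate case of class~I
with a comparison principle. For product kernels, exact solutions of the
form $b_k/(t+t_0)$ were found in the gelling range \cite{LT82,HEZ83}, and
self-similar profiles obey the bounds suggested by \eqref{conj2}
\cite{NV11}. Formal and numerical studies show that kernels of class~I
produce strong oscillations, and in some cases instabilities
\cite{MNV11,HNV17}. To our knowledge, \eqref{conj1} has not been proved for
any positive kernel of class~I with $\lambda\le1$.

We establish these predictions for the powers of the reduced mass,
\begin{equation}\label{kernel}
K(i,j)=\Big(\frac{ij}{i+j}\Big)^{\lambda}\,,\qquad 0<\lambda\le1\,.
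\end{equation}
Here $\mu=\lambda$, so that we obtain a kernel of class I for each
homogeneity in $(0,1]$. The one with $\lambda=1$ belongs to the family
studied in \cite{HNV17}. No smallness assumption is made on $\lambda$ or on
the data. We do not treat other kernels of class~I, such as
$(ij)^{\lambda/2}$, nor convergence to a self-similar profile at sizes of
order $s(t)$.

\section{Main results}\label{S.results}

\subsection{Reformulation of the problem}

From now on $K$ is given by \eqref{kernel}. For sequences $v$ and $f$ we write
\[
M_\sigma(v):=\sum_{k}k^\sigma|v_k|\,,\qquad
L_k[v]:=\sum_jK(k,j)v_j\,,\qquad (f*f)_k:=\sum_{i+j=k}f_if_j\,.
\]
We have
\begin{equation}\label{Kbounds}
2^{-\lambda}\min\{i,j\}^\lambda\le K(i,j)\le\min\{i,j\}^\lambda
\le(ij)^{\lambda/2}\,.
\end{equation}
If $v\ge0$ is summable, then $L_k[v]\le k^\lambda M_0(v)$, and
$k\mapsto L_k[v]$ is concave because each $K(\cdot,j)$ is. For $k>n$ the
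ratio $K(k,j)/K(n,j)$ increases with $j$. Hence
\begin{equation}\label{gap}
L_k[v]\ge\Big(\frac{2k}{k+n}\Big)^\lambda L_n[v]
\qquad\mbox{if $k>n$ and $v_j=0$ for all $j<n$.}
\end{equation}

Since $K(i,j)\le(ij)^{1/2}$, each nonnegative initial condition with
$M_1(c(0))<\infty$ gives rise to a unique global nonnegative solution of
\eqref{smol}, and this solution conserves $M_1$ \cite{BC90}. As
$(i+j)K(i,j)\le2ij$, we may sum the equations against any $\phi$ of at most
linear growth and obtain
\begin{equation}\label{weak}
\frac{d}{dt}\sum_k\phi(k)c_k=-\frac12\sum_{i,j}K(i,j)
\big[\phi(i)+\phi(j)-\phi(i+j)\big]c_ic_j\,.
\end{equation}

We introduce the variables
\begin{equation}\label{variables}
\tau:=\ln t\,,\qquad u_k(\tau):=t\,c_k(t)\,,\qquad g_k(\tau):=k^\lambda u_k(\tau)\,.
\end{equation}
Then
\begin{equation}\label{ueq}
\partial_\tau u_k=u_k+\frac12\sum_{i+j=k}K(i,j)u_iu_j-L_k[u]u_k\,,
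\end{equation}
and the special form of the kernel turns the gain term for $g$ into a
plain convolution:
\begin{equation}\label{geq}
\partial_\tau g_k=g_k+\frac12(g*g)_k-L_k[u]g_k\,,\qquad
L_k[u]=\sum_j\Big(1+\frac jk\Big)^{-\lambda}g_j\,.
\end{equation}
A solution $b_k/t$ of \eqref{smol} is a stationary solution of \eqref{ueq},
that is,
\begin{equation}\label{stat}
\big(L_k[b]-1\big)b_k=\frac12\sum_{i+j=k}K(i,j)b_ib_j\,,\qquad k\in\N\,.
\end{equation}

\begin{definition}
A nonnegative sequence $f$ is log-convex if $f_k^2\le f_{k-1}f_{k+1}$ for
all $k\ge2$. We denote by $\cC$ the set of nonnegative summable sequences
$v$ for which $(k^\lambda v_k)_k$ is log-convex.
\end{definition}

Log-convexity is preserved under pointwise limits. A log-convex sequence is
either positive or vanishes for all $k\ge2$. If $v\in\cC$, then
$k^\lambda v_k$ is nonincreasing, since it would otherwise grow
geometrically.

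\subsection{Main results}

Our first result proves \eqref{conj1} and also covers data without monomers.

\begin{theorem}\label{thm1}
Let $\lambda\in(0,1]$. Equation \eqref{stat} has exactly one nonnegative
summable solution $b$ with $b_1>0$, and this solution is positive.

Let $c$ be the solution of \eqref{smol} with a nonnegative, nonzero initial
condition of finite mass, and let $n:=\min\{k: c_k(0)>0\}$. Set
$b^{(n)}_k:=n^{-\lambda}b_{k/n}$ if $n$ divides $k$, and $b_k^{(n)}:=0$
otherwise. Then
\[
\lim_{t\to\infty}\sum_kk^\sigma\big|t\,c_k(t)-b_k^{(n)}\big|=0
\qquad\mbox{for all }\sigma\in[0,\lambda)\,.
\]
\end{theorem}

Thus the limit remembers only the smallest size present, and not even the
mass. For instance, dimers and trimers generate clusters of all sizes
$k\ge2$, but only the even sizes survive at order $1/t$.

\begin{corollary}\label{cor1}
If $c_1(0)>0$, then $c_k(t)/c_1(t)\to b_k/b_1$ for every $k$, and the total
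number of clusters satisfies $tM_0(c(t))\to M_0(b)$ as $t\to\infty$.
\end{corollary}

The second result concerns large sizes. It applies in particular to
monodisperse data, for which $c_k(0)=0$ for all $k\ge2$.

\begin{theorem}\label{thm2}
Let $\lambda\in(0,1)$ and $s(t):=t^{1/(1-\lambda)}$. Then
\begin{equation}\label{Bdef}
\lim_{k\to\infty}k^{1+\lambda}b_k=B:=
\Big(\int_0^1\frac{v^{\lambda-1}-1}{1-v}\,dv\Big)^{-1}.
\end{equation}
If $c$ is the solution of \eqref{smol} with an initial condition in
$\cC\setminus\{0\}$ that has a finite second moment, then
\begin{equation}\label{uniform}
\lim_{\eps\to0}\ \limsup_{t\to\infty}\ \sup_{k\le\eps s(t)}
\Big|\frac{t\,c_k(t)}{b_k}-1\Big|=0\,.
\end{equation}
\end{theorem}

For example, $B=1/(2\ln2)$ if $\lambda=1/2$. Conservation of mass shows
that $tc_k/b_k$ cannot tend to one uniformly for $k\le Rs(t)$ when $R$ is
large. Theorem~\ref{thm2} identifies the singularity of any scaling limit,
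whether or not the rescaled solution converges.

\begin{corollary}\label{cor2}
Let $c$ be as in Theorem~\ref{thm2}. If
$s(t_l)^2c_{\lceil xs(t_l)\rceil}(t_l)\to\Phi(x)$ for all $x>0$ along a
sequence $t_l\to\infty$, then $x^{1+\lambda}\Phi(x)\to B$ as $x\to0$.
\end{corollary}

Both corollaries are immediate. The theorems are proved by combining
tightness with the strict dissipation of a functional that measures the
distance to a special solution. Arguments of this type were applied to
coagulation in \cite{LM05} for the constant kernel and in \cite{LNV18} for
the diagonal one. Our functional is built from Volterra's function
$r-1-\ln r$, which is classical for Lotka--Volterra systems \cite{Goh77}.
Its dissipation has no pointwise sign. The main point is that, when $g$ is
nonincreasing, the negative terms can be matched with larger positive ones
(Lemma~\ref{L.three}). Monotonicity in turn comes from log-convexity
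(Lemma~\ref{L.logconvex}), and it is here that the form \eqref{kernel} is
essential.

Theorem~\ref{thm1} is proved in Section~\ref{S.thm1}. There we show that
every solution is asymptotically log-convex, and that $b$ is the only
log-convex solution of \eqref{ueq} that exists for all $\tau\in\R$ and is
suitably bounded. In Section~\ref{S.thm2} we rescale the size variable and
prove a similar rigidity statement for the limiting continuous equation,
which gives Theorem~\ref{thm2}.

\section{Proof of Theorem~\ref{thm1}}\label{S.thm1}

We first regard the loss rates as given. The resulting system is triangular
and is solved by successive linear integrations. Without loss term, the
next lemma expresses a known stability of log-convexity under geometric
compounding, a circle of ideas that goes back to Kaluza \cite{Kal28}.

\begin{lemma}\label{L.logconvex}
Let $\Lambda_k(t)$ be continuous in $t\ge0$ and concave in $k$, and let $f$
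solve $\dot f_k=\frac12(f*f)_k-\Lambda_kf_k$. If $f(0)$ is log-convex, then
so is $f(t)$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Each $f_k(t)$ depends continuously on finitely many initial values.
Approximating $(a,0,0,\dots)$ by $((a+\eps)\eps^{k-1})_k$, we may assume
that $f(0)$ is positive. Then $f(t)$ is positive as well. Put
$D_k:=\ln(f_{k-1}f_{k+1}/f_k^2)$ and $Q_k:=(f*f)_k/f_k$. By concavity of
$\Lambda$,
\[
2\dot D_k\ge Q_{k+1}-2Q_k+Q_{k-1}\,.
\]
We argue by induction on $k\ge2$ and assume that $D_j\ge0$ at all times for
$2\le j<k$. Since $D_k(0)\ge0$, it suffices to show that $\dot D_k\ge0$
whenever $D_k\le0$.

At such a time write $f_i=A\theta^ih_i$, with $A,\theta>0$ chosen so that
$h_{k-1}=h_k=1$. Then $h_1\ge\dots\ge h_k$ by the induction hypothesis, and
$h_{k+1}=e^{D_k}\le1$. Moreover, $Q_j=A(h*h)_j/h_j$. With $h_0:=0$ and
$a_i:=h_i-h_{i-1}$ we find
\[
\frac{2\dot D_k}{A}\ge(h*h)_{k+1}-2(h*h)_k+(h*h)_{k-1}
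=\sum_{i=1}^ka_ia_{k+1-i}\,.
\]
The terms with $i=1$ and $i=k$ vanish because $a_k=0$. Every other term is
a product of two nonpositive numbers.
\end{proof}

Tightness follows from a Cauchy--Schwarz argument of the kind used to prove
gelation in \cite{EMP02}.

\begin{lemma}\label{L.tight}
Let $p\in(0,1)$. Let $\phi\colon[0,\infty)\to[0,\infty)$ be concave and
nondecreasing, with $\phi(2x)\le2^p\phi(x)$ and
$I(\phi):=\int_{1/2}^\infty x^{-1-\lambda}\phi(x)\,dx<\infty$. There is a
constant $C_p$, depending only on $p$ and $\lambda$, such that:
\begin{itemize}
\item[(i)] every finite-mass solution of \eqref{smol} satisfies
$\sum_k\phi(k)u_k(\tau)\le C_pI(\phi)$ for all $\tau\in\R$;
\item[(ii)] if $v\ge0$ is summable and satisfies \eqref{stat} for $k\le R$,
then $\sum_{k\le R}\phi(k)v_k\le C_pI(\phi)$.
\end{itemize}
In particular, for each $\sigma<\lambda$ the corresponding moments of order
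$\sigma$ are bounded by a constant depending only on $\sigma$ and $\lambda$.
\end{lemma}

\begin{proof}
Let $v\ge0$ have finite mass, put $N(x):=\sum_{k\ge x}v_k$, and let
\[
J(v):=\frac12\sum_{i,j}K(i,j)\big[\phi(i)+\phi(j)-\phi(i+j)\big]v_iv_j\,.
\]
With $m=\min\{i,j\}$, the bracket is at least
$2\phi(m)-\phi(2m)\ge(2-2^p)\phi(m)$. We also have
$m^\lambda\phi(m)\ge\lambda\int_{1/2}^mx^{\lambda-1}\phi\,dx$ and
$\phi(k)\le2\int_{k/2}^kx^{-1}\phi\,dx$. Therefore
\begin{align*}
\Big(\sum_k\phi(k)v_k\Big)^2
&\le4\Big(\int_{1/2}^\infty\frac{\phi N}{x}\,dx\Big)^2\\
&\le4I(\phi)\int_{1/2}^\infty x^{\lambda-1}\phi N^2\,dx
\le C_pI(\phi)J(v)\,.
\end{align*}
By \eqref{weak}, $Y:=\sum_k\phi(k)c_k$ satisfies
$\dot Y\le-Y^2/(C_pI(\phi))$, which gives (i). For (ii), we multiply
\eqref{stat} by $\phi(k)$ and sum over $k\le R$ to get
$\sum_{k\le R}\phi(k)v_k\ge J(v\mathbf 1_{[1,R]})$. The last claim follows
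by taking $\phi(x)=x^\sigma$ with $0<\sigma<\lambda$.
\end{proof}

\begin{lemma}\label{L.stat}
Equation \eqref{stat} has a nonnegative summable solution $b$ with $b_1>0$.
Every such solution is positive, belongs to $\cC$, and satisfies
$M_\sigma(b)<\infty$ for all $\sigma<\lambda$.
\end{lemma}

\begin{proof}
Let $v\ge0$ be summable with $L_1[v]=1$. By \eqref{gap}, $L_k[v]>1$ for
$k\ge2$. We can thus define a positive sequence $\gamma=\gamma[v]$ by
\[
\gamma_1=1\,,\qquad\big(L_k[v]-1\big)\gamma_k=\tfrac12(\gamma*\gamma)_k
\quad\mbox{for }k\ge2\,.
\]
By induction on $k$, this sequence is the pointwise limit as $t\to\infty$
of the solution in Lemma~\ref{L.logconvex} with $\Lambda_k=L_k[v]-1$ and
$f(0)=(1,0,0,\dots)$. Hence $\gamma[v]$ is log-convex. If $b$ solves
\eqref{stat} and $b_1>0$, then $L_1[b]=1$ and
$k^\lambda b_k=\gamma_k[b]\,b_1^k$. Together with Lemma~\ref{L.tight}, this
proves the second assertion.

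For existence, let $\Sigma_R$ be the simplex of all $v\ge0$ supported in
$[1,R]$ with $L_1[v]=1$. We map $v\in\Sigma_R$ to
$(k^{-\lambda}\gamma_k[v]\theta^k)_{k\le R}$, where $\theta>0$ is the unique
number for which this vector lies in $\Sigma_R$. The map is continuous, so
it has a fixed point $b^R$ by Brouwer's theorem, and $b^R$ satisfies
\eqref{stat} for $k\le R$. By Lemma~\ref{L.tight}, a subsequence converges
in $\ell^1$ as $R\to\infty$. The limit $b$ solves \eqref{stat} and
$L_1[b]=1$. If $b_1$ were zero, then \eqref{stat} and \eqref{gap} would
give $b=0$, which is impossible.
\end{proof}

We fix one such solution $b$ and write $\bar g_k:=k^\lambda b_k$. The next
estimate prevents individual sizes from being depleted.

\begin{lemma}\label{L.growth}
Let $u$ solve \eqref{ueq}. At any time at which $g$ is positive and
nonincreasing, and for all $R\ge k$,
\begin{equation}\label{growth}
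\partial_\tau\ln g_k\ge1-2Rg_k-k^\lambda\sum_{j>R}u_j\,.
\end{equation}
\end{lemma}

\begin{proof}
If $i+j=k$, then $(g_i-g_k)(g_j-g_k)\ge0$, that is,
$g_ig_j/g_k\ge g_i+g_j-g_k$. Hence
\[
\frac{(g*g)_k}{2g_k}\ge\sum_{i<k}g_i-\frac k2g_k\,,\qquad
L_k[u]\le\sum_{j<k}g_j+Rg_k+k^\lambda\sum_{j>R}u_j\,,
\]
and the claim follows from \eqref{geq}.
\end{proof}

We now come to the inequality that controls the dissipation, both here and
in Section~\ref{S.thm2}. Let
\[
\eta(\rho):=\rho-1-\ln\rho\ge0\,,\qquad\rho>0\,.
\]

\begin{lemma}\label{L.three}
Let $f$ and $\bar f$ be positive nonincreasing functions on $\N$ or on
$(0,\infty)$. Write $r_x:=f_x/\bar f_x$ and
\[
T(x,y):=\frac{(r_{x+y}-r_x)(r_{x+y}-r_y)}{r_{x+y}}\,,\qquad
d(x,y):=r_x\,\eta\Big(\frac{r_y}{r_x}\Big)\ge0\,.
\]
Then
\begin{align}
(r_{x+y}-1)\Big(\frac{r_xr_y}{r_{x+y}}-1\Big)&=(r_x-1)(r_y-1)-T(x,y)\,,
\label{id1}\\
T(x,y)&=d(x,x+y)+r_x\,\eta\Big(\frac{r_y}{r_{x+y}}\Big)-d(x,y)\,,
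\label{id2}
\end{align}
and
\begin{equation}\label{near}
f_{y-x}\,\bar f_x\,\eta\Big(\frac{r_x}{r_y}\Big)\ge
\bar f_x\,\bar f_y\,d(x,y)\qquad\mbox{for }x<y\le2x\,.
\end{equation}
\end{lemma}

\begin{proof}
Both identities follow by expanding
$T(x,y)=r_{x+y}+r_xr_y/r_{x+y}-r_x-r_y$. For \eqref{near}, put
$\rho:=r_y/r_x$. The right-hand side equals $f_x\bar f_y\eta(\rho)$.
Monotonicity gives $f_{y-x}\ge f_x$ and
$\bar f_x/\bar f_y\ge\max\{1,\rho\}$. It therefore remains to observe that
\begin{align*}
\eta(1/\rho)-\eta(\rho)&=\rho^{-1}-\rho+2\ln\rho\ge0&&\mbox{for }\rho\le1\,,\\
\rho\,\eta(1/\rho)-\eta(\rho)&=(\rho+1)\ln\rho-2(\rho-1)\ge0&&\mbox{for }\rho\ge1\,.
\qedhere
\end{align*}
\end{proof}

\begin{prop}\label{P.rigid1}
Let $u$ solve \eqref{ueq} for all $\tau\in\R$, with $u(\tau)\in\cC$. Assume
that $\inf_\tau u_1(\tau)>0$ and that $\sup_\tau M_\sigma(u(\tau))<\infty$
for every $\sigma<\lambda$. Then $u\equiv b$.
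\end{prop}

\begin{proof}
{\it Step 1: A lower bound.} For $k\ge2$ we have
$\partial_\tau u_k\ge\frac12K(1,k-1)u_1u_{k-1}-Ck^\lambda u_k$. By
induction, $\inf_\tau u_k>0$ for every $k$.

Take $R=Ak^2$ in \eqref{growth}. For large $A$, the last term there is at
most $k^\lambda R^{-\lambda/2}M_{\lambda/2}(u)\le1/4$ in absolute value.
With $\delta:=1/(8A)$ we obtain $\partial_\tau\ln g_k\ge1/2$ whenever
$g_k\le\delta k^{-2}$. If $g_k<\delta k^{-2}$ held at some time, it would
hold at all earlier times, and $g_k$ would tend to zero as
$\tau\to-\infty$. Hence $g_k\ge\delta k^{-2}$ for all $\tau$ and $k$.

The same argument applies to $b$. Thus $r_k:=u_k/b_k$ satisfies
\begin{equation}\label{logr}
|\ln r_k(\tau)|\le C\ln(2k)\,.
\end{equation}
It follows that
\[
H(\tau):=\sum_kb_k\,\eta(r_k(\tau))
\]
is bounded, and that this series converges uniformly in $\tau$.

{\it Step 2: The dissipation.} Subtracting $r_k$ times the stationary
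equation from \eqref{ueq}, and multiplying by $\eta'(r_k)=1-1/r_k$, we get
\begin{align*}
b_k\,\partial_\tau\eta(r_k)
&=\frac12\sum_{i+j=k}K(i,j)b_ib_j(r_k-1)\Big(\frac{r_ir_j}{r_k}-1\Big)\\
&\qquad-\sum_jK(k,j)b_kb_j(r_k-1)(r_j-1)\,.
\end{align*}
We integrate in time and sum over $k$. By \eqref{id1},
\begin{equation}\label{Hid}
H(\tau_2)-H(\tau_1)=-\frac12\int_{\tau_1}^{\tau_2}\big(P(u-b)+S\big)\,d\tau\,,
\end{equation}
where
\[
P(v):=\sum_{i,j}K(i,j)v_iv_j\,,\qquad
S:=\sum_{i,j}K(i,j)b_ib_j\,T(i,j)\,.
\]
To justify the summation, note that the series with weights $K(i,j)b_ib_j$
and factors $1$, $r_i$ or $r_ir_j$ are bounded by \eqref{Kbounds} and the
moments of order $\lambda/2$. The same holds for the factor $r_{i+j}$,
since by \eqref{stat} that series equals $2\sum_k(L_k[b]-1)u_k$. The only
other factor, $r_ir_j/r_{i+j}$, is nonnegative and is handled by monotone
convergence.

The form $P$ is positive definite. Indeed, if $M_{\lambda/2}(v)<\infty$, then
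\begin{equation}\label{PD}
P(v)=\frac1{\Gamma(\lambda)}\int_0^\infty\xi^{\lambda-1}
\Big(\sum_kk^\lambda v_ke^{-\xi k}\Big)^2d\xi\,,
\end{equation}
which vanishes only for $v=0$.

{\it Step 3: $S\ge0$.} We apply Lemma~\ref{L.three} to $g$ and $\bar g$. Let
\[
w(i,j):=K(i,j)b_ib_j=(i+j)^{-\lambda}\bar g_i\bar g_j\,,
\]
which is nonincreasing in $j$. By symmetry, $S/2$ is the sum of
$w(i,j)T(i,j)$ over $i\le j$, with weight $1/2$ on the diagonal. We insert
\eqref{id2} and relabel the indices in the first two resulting sums. This
gives
\begin{align*}
\frac S2&=\sideset{}{'}\sum_{j\ge2i}w(i,j-i)\,d(i,j)
+\sideset{}{'}\sum_{i<j\le2i}j^{-\lambda}g_{j-i}\,\bar g_i\,
\eta\Big(\frac{r_i}{r_j}\Big)\\
&\qquad-\sum_{i<j}w(i,j)\,d(i,j)\,,
\end{align*}
where a prime means that terms with $j=2i$ have weight $1/2$. The last
series converges by \eqref{Kbounds}, \eqref{logr} and the moment bounds
with some $\sigma\in(\lambda/2,\lambda)$.

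Each term of the first sum is at least $w(i,j)d(i,j)$, by monotonicity of
$w$. The same is true for the second sum, by \eqref{near} and
$j^{-\lambda}\ge(i+j)^{-\lambda}$. Together, the two primed sums count
every pair $i<j$ with total weight one. Hence $S\ge0$.

{\it Step 4: Conclusion.} By \eqref{Hid}, $H$ is nonincreasing and
$P(u-b)$ is integrable over $\R$. Choose $\tau_l\to-\infty$ with
$P(u(\tau_l)-b)\to0$. The moment bounds, \eqref{PD} and Fatou's lemma show
that $b$ is the only pointwise cluster point of $u(\tau_l)$. By Step~1,
$H(\tau_l)\to0$. As $H$ is nonnegative and nonincreasing, it vanishes
identically.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm1}}]
Existence and positivity of $b$ are contained in Lemma~\ref{L.stat}.
Uniqueness follows from that lemma and Proposition~\ref{P.rigid1}.

{\it Step 1: Only the smallest size matters.} Write $L_k=L_k[c(t)]$. We have
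$c_k\equiv0$ for $k<n$ and $\dot c_n=-L_nc_n$. Since $c_n\le C/t$ by
Lemma~\ref{L.tight}, it follows that $\int_0^\infty L_n\,dt=\infty$.

Let $\tilde c$ solve the triangular system with the same loss rates,
\[
\frac{d\tilde c_k}{dt}=\frac12\sum_{i+j=k}K(i,j)\tilde c_i\tilde c_j
-L_k\tilde c_k\,,\qquad\tilde c_k(0)=c_n(0)\mathbf 1_{\{k=n\}}\,.
\]
Then $0\le\tilde c\le c$, and $\tilde c$ is supported in $n\N$.
Lemma~\ref{L.logconvex}, applied to $f_m=(nm)^\lambda\tilde c_{nm}$ and
$\Lambda_m=L_{nm}$, shows that $(\tilde c_{nm}(t))_m\in\cC$.

Put $e_k:=(c_k-\tilde c_k)/c_n\ge0$, so that $e_k=0$ for $k\le n$. Using
$M_0(c)\le2^\lambda L_n$ and \eqref{gap}, we obtain for $k>n$
\[
\dot e_k\le L_n\Big[(2k)^\lambda\sum_{j<k}e_j-\vartheta_ke_k\Big]\,,\qquad
\vartheta_k:=\Big(\frac{2k}{k+n}\Big)^\lambda-1>0\,.
\]
By induction, $e_k(t)\to0$ for every $k$. Hence $t(c_k-\tilde c_k)\to0$.

By Lemma~\ref{L.tight}, the orbit of $u$ is precompact in the norm
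$M_\sigma$ for each $\sigma<\lambda$. We conclude that every cluster point
$u^*$ of $u(\tau)$ as $\tau\to\infty$ is supported in $n\N$ and satisfies
$(u^*_{nm})_m\in\cC$. In particular, $u_n^*=0$ implies $u^*=0$.

{\it Step 2: The smallest size persists.} The last implication and
compactness yield $\delta>0$ and $\tau_0$ such that $L_n[u(\tau)]\le1/2$
whenever $\tau\ge\tau_0$ and $u_n(\tau)\le\delta$. Since
$\partial_\tau\ln u_n=1-L_n[u]$, we deduce that
$\liminf_{\tau\to\infty}u_n(\tau)\ge\delta$.

{\it Step 3: Convergence.} Let $\tau_l\to\infty$. Each $\partial_\tau u_k$
is bounded. By tightness, a subsequence of $u(\tau_l+\cdot)$ therefore
converges in every norm $M_\sigma$ with $\sigma<\lambda$, locally uniformly
in time, to a solution $u^*$ of \eqref{ueq} on $\R$. This solution is
supported in $n\N$. By homogeneity of $K$, the sequence
$(n^\lambda u^*_{nm})_m$ solves \eqref{ueq} as well, and by Steps 1 and 2 it
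satisfies the assumptions of Proposition~\ref{P.rigid1}. Thus
$u^*\equiv b^{(n)}$, whatever the sequence $\tau_l$.
\end{proof}

\section{Proof of Theorem~\ref{thm2}}\label{S.thm2}

Let $\lambda\in(0,1)$. In this section $u$ is either the stationary
solution $b$, or is given by \eqref{variables} with $c$ as in
Theorem~\ref{thm2}. In both cases $u(\tau)$ is positive and belongs to
$\cC$, by Lemmas~\ref{L.logconvex} and \ref{L.stat}.

\begin{lemma}\label{L.bounds}
There are positive constants $\delta$, $A$ and $C$ such that
$kg_k(\tau)\le C$ for all $k$ and $\tau$, and such that for
$e^\tau\ge Ak^{1-\lambda}$
\begin{equation}\label{bounds}
kg_k\ge\delta\,,\qquad
0\le g_{k-i}-g_k\le\frac{Ci}{k^2}\quad\mbox{for }1\le i\le\frac k2\,.
\end{equation}
\end{lemma}

\begin{proof}
Lemma~\ref{L.tight} with $\phi(x)=\min\{x/R,1\}^p$ and $p\in(\lambda,1)$
gives
\begin{equation}\label{tail}
\sum_{j\ge R}u_j\le CR^{-\lambda}\,,\qquad R>0\,.
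\end{equation}
Taking $R=k/2$ and using that $g$ is nonincreasing, we get $kg_k\le C$.
Next, let $R$ be a large multiple of $k$ in \eqref{growth}. By \eqref{tail}
there is $\delta_1>0$ such that
\begin{equation}\label{barrier}
\partial_\tau\ln g_k\ge\tfrac12\qquad\mbox{whenever }kg_k\le\delta_1\,.
\end{equation}
For $u\equiv b$ this is already the lower bound.

In the other case we use the mass $M:=M_1(c(0))>0$ and the second moment.
Let $m_k:=\min\{k,R\}$ and $Y:=\sum_kkm_kc_k$. From \eqref{weak},
\eqref{Kbounds} and H\"older's inequality,
\[
\dot Y\le\Big(\sum_kk^{\lambda/2}m_kc_k\Big)^2\le M^{2-\lambda}Y^\lambda\,.
\]
Letting $R\to\infty$, we find $M_2(c(t))\le Cs(t)$ for $t\ge1$. Splitting
the mass at the sizes $k$ and $R$ then yields
\[
M\le\frac{Ck^{1-\lambda}}{t}+\frac{R^{2-\lambda}g_k}{t}+\frac{Cs(t)}{R}\,.
\]
Choose $t=Ak^{1-\lambda}$ and $R=A's(t)$, with $A,A'\ge1$ so large that the
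first and third terms are at most $M/3$. Since $R$ is a fixed multiple of
$k$, we obtain $kg_k\ge\delta_2$ at this time, with $\delta_2>0$ independent
of $k$. By \eqref{barrier}, $kg_k\ge\delta:=\min\{\delta_1,\delta_2\}$ at
all later times.

Finally, let $k\ge2$ and $m=\lceil k/2\rceil$. The bounds just proved give
$g_m\le Cg_k$, and log-convexity gives
\[
0\le\ln\frac{g_{k-i}}{g_k}\le\frac{i}{k-m}\ln\frac{g_m}{g_k}\le\frac{Ci}{k}
\qquad\mbox{for }1\le i\le k-m\,.
\]
This implies the second part of \eqref{bounds}.
\end{proof}

At large sizes $g_k$ is of order $1/k$, so the gain and loss terms in
\eqref{geq} are separately of order $g_k\ln k$. The limit equation has to
be written in the compensated form
\begin{equation}\label{heq}
\partial_\tau h=h+\cQ[h]\,,\qquad(\tau,z)\in\R\times(0,\infty)\,,
\end{equation}
with
\begin{align*}
\cQ[h](z)&:=\int_0^{z/2}h(x)\Big[h(z-x)-\Big(1+\frac xz\Big)^{-\lambda}h(z)\Big]dx\\
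&\qquad-h(z)\int_{z/2}^\infty\Big(1+\frac xz\Big)^{-\lambda}h(x)\,dx\,.
\end{align*}
We consider continuous solutions that are locally Lipschitz in $z$ and
satisfy, for some $\delta,C>0$,
\begin{equation}\label{class}
\delta\le zh\le C\,,\qquad-C\le z^2\partial_zh\le0\,.
\end{equation}
For these, the first integrand in $\cQ$ is bounded by $C/z^2$. Hence
$\cQ[h]$ is continuous and $|\cQ[h](z)|\le C/z$.

The function $\bar h(z):=B/z$, with $B$ as in \eqref{Bdef}, is a stationary
solution. Indeed,
\begin{align*}
-\frac{\cQ[\bar h]}{B\bar h}
&=\int_{1/2}^\infty\frac{dx}{x(1+x)^\lambda}
-\int_0^{1/2}\Big[\frac1{1-x}-\frac1{(1+x)^\lambda}\Big]\frac{dx}x\\
&=\int_0^\infty\Big[\frac1{(1+x)^\lambda}-\frac1{1+x}\Big]\frac{dx}x=\frac1B\,.
\end{align*}
Here we used that the first line vanishes for $\lambda=1$, where both
integrals equal $\ln3$, and then substituted $v=1/(1+x)$.

\begin{lemma}\label{L.limit}
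Let $k_l\to\infty$ and $e^{-\tau_l}k_l^{1-\lambda}\to0$. Define
$h^l(\tau,k/k_l):=k_lg_k(\tau_l+\tau)$, and interpolate linearly in the
second variable. Then a subsequence of $h^l$ converges locally uniformly in
$\R\times(0,\infty)$ to a solution of \eqref{heq} that satisfies
\eqref{class}.
\end{lemma}

\begin{proof}
On each compact set of $(\tau,z)$, the estimates \eqref{bounds} are
available for large $l$, with constants that do not depend on the set. We
write \eqref{geq} as
\begin{align*}
\partial_\tau g_k&=g_k+\sum_{i<k/2}g_i\Big[g_{k-i}-\Big(1+\frac ik\Big)^{-\lambda}g_k\Big]\\
&\qquad-g_k\sum_{i\ge k/2}\Big(1+\frac ik\Big)^{-\lambda}g_i+\frac12g_{k/2}^2\,,
\end{align*}
where the last term is absent for odd $k$. By Lemma~\ref{L.bounds}, the
terms of the first sum and the last term are $O(k^{-2})$, and the terms of
the second sum are $O(k^\lambda i^{-1-\lambda})$. Thus
$|\partial_\tau g_k|\le C/k$, and the $h^l$ are locally equi-Lipschitz in
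both variables. A subsequence converges to a function $h$ that satisfies
\eqref{class}. After multiplication by $k_l$, the last term tends to zero
and the two sums are Riemann sums for the integrals in $\cQ[h]$. The same
bounds allow us to pass to the limit in the time-integrated equation by
dominated convergence.
\end{proof}

The sum defining $H$ in Section~\ref{S.thm1} would now become an integral
that diverges at $z=0$. We therefore insert a weight. It has to be concave
in a strong sense to keep the quadratic form positive, and it has to vanish
only slightly faster than $z^\lambda$ to keep the remaining term
nonnegative.

\begin{prop}\label{P.rigid2}
The only solution of \eqref{heq} that satisfies \eqref{class} is $\bar h$.
\end{prop}

\begin{proof}
Let $r:=h/\bar h$. By \eqref{class}, $r$ takes values in a compact
subinterval of $(0,\infty)$ and is Lipschitz in $\ln z$, uniformly in
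$\tau$. We use the notation of Lemma~\ref{L.three} with $f=h$ and
$\bar f=\bar h$. There are constants $c_1,C_1>0$ such that
\begin{equation}\label{dT}
c_1(r_x-r_y)^2\le d(x,y)\le C_1(r_x-r_y)^2\,,\qquad
|T(x,y)|\le C_1\frac xy\quad\mbox{for }x\le y\,.
\end{equation}

{\it Step 1: The weight.} For $a\in(0,1-\lambda)$, to be chosen in Step~3, let
\[
\omega(z):=\int_1^\infty(1-e^{-qz})\,q^{-1-\lambda-a}\,dq\,,\qquad
\psi(z):=z^{-\lambda}\omega(z)\,.
\]
Then $\omega$ is bounded and increasing, while $z^{-\lambda-a}\omega(z)$ is
bounded and decreasing. Hence $\int_0^\infty\psi(z)\,dz/z<\infty$ and
\begin{equation}\label{psi}
\Big(\frac yz\Big)^\lambda\le\frac{\psi(z)}{\psi(y)}\le\Big(\frac zy\Big)^a
\qquad\mbox{for }y\le z\,.
\end{equation}
Moreover,
\begin{equation}\label{Omega}
\begin{split}
\Omega(x,y)&:=\omega(x)+\omega(y)-\omega(x+y)\\
&\phantom{:}=\int_1^\infty(1-e^{-qx})(1-e^{-qy})\,q^{-1-\lambda-a}\,dq
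\end{split}
\end{equation}
satisfies $0\le\Omega(x,y)\le\omega(\min\{x,y\})$. The functional
\[
H(\tau):=\int_0^\infty\psi(z)\bar h(z)\,\eta(r_z(\tau))\,dz
\]
is bounded. It is also differentiable, since $\partial_\tau r$ is bounded.

{\it Step 2: The dissipation.} For $\eps<1/2$, let $\chi(x,y)$ be the
indicator function of $\{\eps<x/y<1/\eps\}$, and put
\begin{align*}
\cQ_\eps[h](z)&:=\frac12\int_0^z\chi(x,z-x)h(x)h(z-x)\,dx\\
&\qquad-h(z)\int_0^\infty\chi(x,z)\Big(1+\frac xz\Big)^{-\lambda}h(x)\,dx\,.
\end{align*}
The difference $\cQ[h]-\cQ_\eps[h]$ consists of three pieces: the
compensated integral over $x<\eps z$, the gain term over
$\eps z/(1+\eps)<x<\eps z$, and the loss term over $x>z/\eps$. By
\eqref{class} it is $O(\eps^\lambda/z)$, and the same holds for $\bar h$.
Therefore
\[
\bar h\,\partial_\tau r=\cQ_\eps[h]-r\,\cQ_\eps[\bar h]+O(\eps^\lambda/z)\,.
\]
We multiply by $\psi\,(1-1/r)$ and integrate in $z$. All truncated
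integrals converge absolutely. Symmetrizing the loss term and using
\eqref{id1}, we get
\begin{align*}
\frac{dH}{d\tau}=-\frac12\iint\chi\,\bar h(x)\bar h(y)
\Big[\frac{\Omega(x,y)}{(x+y)^\lambda}(r_x-1)(r_y-1)
+\psi(x+y)T(x,y)\Big]dx\,dy\\+\,O(\eps^\lambda)\,.
\end{align*}
By \eqref{dT}, \eqref{psi} and the bound on $\Omega$, both terms are
absolutely integrable without the factor $\chi$: their integrals are at
most $C\int\psi\,dz/z$. Letting $\eps\to0$, we obtain
\begin{equation}\label{Hid2}
\frac{dH}{d\tau}=-\frac12\big(P(h-\bar h)+S\big)\,,
\end{equation}
where
\[
S:=\iint\psi(x+y)\bar h(x)\bar h(y)T(x,y)\,dx\,dy
\]
and, by \eqref{Omega},
\begin{align*}
P(v)&:=\iint\frac{\Omega(x,y)}{(x+y)^\lambda}\,v(x)v(y)\,dx\,dy\\
&\phantom{:}=\int_1^\infty\!\!\int_0^\infty
\frac{\xi^{\lambda-1}}{\Gamma(\lambda)\,q^{1+\lambda+a}}
\Big(\int_0^\infty(1-e^{-qx})e^{-\xi x}v(x)\,dx\Big)^2d\xi\,dq\,.
\end{align*}
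For continuous $v$ with $|v(x)|\le C/x$ we thus have $P(v)\ge0$. By
uniqueness of the Laplace transform, equality holds only for $v=0$.

{\it Step 3: $S\ge0$ for small $a$.} We write $S/2$ as the integral over
$x<y$ and insert \eqref{id2}. In the term containing $d(x,x+y)$ we shift
$y$ at fixed $x$, which is allowed because the integrals over $y>x$
converge separately. The middle term of \eqref{id2} is $O(x^2/y^2)$ and is
therefore integrable by itself. After the substitution
$(x,y)\mapsto(y-x,x)$ it is estimated from below by \eqref{near}. This gives
\begin{align*}
\frac S2&\ge\iint_{y>2x}\bar h(x)\big[\psi(y)\bar h(y-x)-\psi(x+y)\bar h(y)\big]
d(x,y)\,dx\,dy\\
&\qquad-\iint_{x<y<2x}\big[\psi(x+y)-\psi(y)\big]\bar h(x)\bar h(y)\,d(x,y)\,dx\,dy\,.
\end{align*}
For $x<y$, \eqref{psi} yields $\psi(x+y)\le(1+x/y)\psi(y)$ and
$\psi(x+y)-\psi(y)\le(2^a-1)\psi(y)$. The coefficient of $d$ in the first
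integral is thus at least
\[
\frac{B^2\psi(y)}{x}\Big[\frac1{y-x}-\frac{x+y}{y^2}\Big]
\ge B^2\psi(y)\frac{x}{y^3}\,.
\]
Let $E(\alpha,\beta)$ denote the integral of $\psi(y)(r_x-r_y)^2/(xy)$ over
$\{\alpha x<y<\beta x\}$. By \eqref{dT},
\[
\frac{S}{2B^2}\ge\frac{c_1}{64}E(2,8)-C_1(2^a-1)E(1,2)\,.
\]
For $x<y<2x$ we now average the inequality
\[
(r_x-r_y)^2\le2(r_x-r_z)^2+2(r_y-r_z)^2
\]
over $z\in(2y,4y)$ with respect to $dz/(z\ln2)$. Both $z/x$ and $z/y$ lie
in $(2,8)$, and $\psi(y)\le4\psi(z)$ by \eqref{psi}. It follows that
$E(1,2)\le16E(2,8)$. Since $c_1$ and $C_1$ do not depend on $a$, we can fix
$a$ so small that $S\ge0$ for all $\tau$.

{\it Step 4: Conclusion.} By \eqref{Hid2}, $H$ is nonincreasing and
$P(h-\bar h)$ is integrable in time. Choose $\tau_l\to-\infty$ with
$P(h(\tau_l)-\bar h)\to0$. By \eqref{class}, a subsequence of $h(\tau_l)$
converges locally uniformly, and by dominated convergence its limit is
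$\bar h$. Then $H(\tau_l)\to0$ along this subsequence, so $H\equiv0$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm2}}]
Let $k_l$ and $\tau_l$ be as in Lemma~\ref{L.limit}. By
Proposition~\ref{P.rigid2}, the whole sequence $h^l$ converges to $\bar h$.
Evaluating at $(\tau,z)=(0,1)$ gives
\begin{equation}\label{final}
k_l^{1+\lambda}u_{k_l}(\tau_l)\to B\,.
\end{equation}
For $u\equiv b$ this is \eqref{Bdef}.

If \eqref{uniform} were false, there would be $t_l\to\infty$ and $k_l$ with
$k_l/s(t_l)\to0$ such that $t_lc_{k_l}(t_l)/b_{k_l}$ stays away from $1$.
Along a subsequence, $k_l$ is either constant or tends to infinity. The
first case contradicts Theorem~\ref{thm1}, since $c_1(0)>0$. The second
contradicts \eqref{final} and \eqref{Bdef}.
\end{proof}

\end{document}
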